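\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{A Kernel Theorem for Holonomic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Summing or integrating a holonomic function against a holonomic kernel produces a holonomic function. We prove the converse in any number of variables: a continuous linear operator that preserves holonomicity has a holonomic kernel, up to an operator of finite rank. This holds for formal power series, for holomorphic functions, and for operators from Schwartz functions to tempered distributions. In particular, a row-finite complex matrix preserves P-recursive sequences if and only if it is holonomic. We also determine the families of functions with respect to which every D-finite function has P-recursive coefficients. They are characterized by one recurrence and one differential-difference equation.
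\end{abstract}

\maketitle

\section{Introduction}
A function is \emph{D-finite} when it solves a linear differential equation with polynomial coefficients. A sequence is \emph{P-recursive} when it solves a linear recurrence with polynomial coefficients. The Taylor coefficients of a D-finite function are P-recursive~\cite{Stanley}. Under convergence conditions, so are its coefficients in a basis $(F_n)$ of classical orthogonal polynomials~\cite{Lewanowicz,BBS}. The reason is that these bases satisfy two relations
\begin{align}
x\,A(F_n)&=B(F_n),\tag{$\mathcal X$}\label{eq:X}\\
C(F_n')&=D(F_n),\tag{$\mathcal D$}\label{eq:D}
\end{align}
where $A,B,C,D$ are recurrence operators in~$n$ that are free of~$x$, with $A,C\ne0$. Brisebarre and Salvy~\cite{BS} proved such relations for six families of generalized hypergeometric series. They also showed that other hypergeometric families escape them, and left open how far the approach extends.

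A more basic question is to decide for which families $(F_n)$ the phenomenon occurs at all, that is, for which families every D-finite function has P-recursive coefficients. Natural candidates are the solutions of the higher degree relations
\begin{align}
A_0(F_n)+xA_1(F_n)+\dots+x^rA_r(F_n)&=0,\tag{$\mathcal X_r$}\label{eq:Xr}\\
C_0(F_n)+C_1(F_n')+\dots+C_r(F_n^{(r)})&=0.\tag{$\mathcal D_r$}\label{eq:Dr}
\end{align}

The same question can be asked of any linear operator. By theorems of Bernstein~\cite{Bernstein}, Lipshitz~\cite{Lipshitz88,Lipshitz89} and Zeilberger~\cite{Zeilberger}, the operators
\begin{equation}\label{eq:ops}
(u_k)\mapsto\sum_k a_{n,k}u_k,\qquad f\mapsto\int\mathcal K(x,y)f(x)\,dx
\end{equation}
preserve holonomicity as soon as their kernels $a_{n,k}$ and $\mathcal K(x,y)$ are holonomic. Diagonals, Hadamard products, algebraic substitutions and the Fourier transform are all instances. It is not clear a priori that there are no other examples, since the equation satisfied by the output might depend on the input in a completely irregular way.

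\subsection*{Contribution}
We prove that there are no other examples, apart from operators of finite rank (Theorem~\ref{thm:main}). The number of variables is arbitrary, and continuity is the only assumption on the operator. Three cases are worth stating here.
\begin{enumerate}
\item A continuous operator $\cS(\R^d)\to\cS'(\R^m)$ preserves holonomicity if and only if its Schwartz kernel is $\mathcal K_0(x,y)+\sum_{i=1}^p\phi_i(x)h_i(y)$, where $\mathcal K_0$ and the $h_i$ are holonomic and the $\phi_i$ are arbitrary tempered distributions.
\item When its sums are finite, the first operator in~\eqref{eq:ops} preserves holonomic arrays if and only if $(a_{n,k})$ is holonomic. The same is true of multilinear operations (Corollary~\ref{cor:sums}).
\item For tempered distributions $F_n$ on $\R$, the sequence $\langle F_n,f\rangle$ is P-recursive for every D-finite $f\in\cS(\R)$ if and only if nontrivial relations \eqref{eq:Xr} and~\eqref{eq:Dr} hold for some~$r$ (Corollary~\ref{cor:XD}).
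\end{enumerate}
Thus, up to their degree, the two relations of~\cite{BS} are necessary as well as sufficient. The proof also shows that an operator needs only be tested on explicit functions built from exponentials and error functions.

\subsection*{Related work}
That holonomic kernels preserve holonomicity is the classical result cited above; the new part is the converse. Recent work on expansions also deals with sufficient conditions. Benoit, Brisebarre and Salvy~\cite{BBS} compute the recurrences in classical orthogonal bases, and Jim\'enez-Pastor and Petkov\v sek~\cite{JPP} treat factorial bases compatible with a given operator.

The necessary conditions known to us concern special classes. Singer~\cite{Singer} proved that $g$ is algebraic when both $g$ and $\exp\int g$ are D-finite, which restricts the admissible substitutions. The hypergeometric terms that admit a telescoper are characterized in~\cite{Abramov,CCFFL}. In the other direction, Chyzak, Kauers and Salvy~\cite{CKS} showed that many particular sums and integrals with non-holonomic kernels satisfy linear equations. By our theorem, this cannot happen for all holonomic inputs at once, except in finite rank.

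Two ideas in the proof come from elsewhere. Encoding an operator by its action on $e^{t\cdot x}$ is standard, and is central to the classification of stability preservers by Borcea and Br\"and\'en~\cite{BB}. Deducing a telescoping relation from a dependence between indefinite integrals goes back to Ostrowski~\cite{Ostrowski}; see Schneider~\cite{Schneider} for sums.

\section{Definitions and Notation}
\subsection{Holonomic Elements}
For a tuple $z$ of $n\ge1$ variables, $\A_z=\C[z]\langle\partial_z\rangle$ is the Weyl algebra. An element $u$ of an $\A_z$-module is \emph{holonomic} if the elements $z^\alpha\partial_z^\beta u$ with $|\alpha|+|\beta|\le N$ span a space of dimension $O(N^n)$. A module is holonomic if it is generated by finitely many holonomic elements. These notions are invariant under the automorphisms of $\A_z$ that are linear in $z,\partial_z$. They apply to right modules through $z\mapsto z$, $\partial_z\mapsto-\partial_z$. We use the following classical facts~\cite{Bernstein,Bjork,HTT,Kashiwara,Lipshitz88,Lipshitz89}.

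\begin{itemize}
\item[(H1)] Holonomic modules have finite length. They are stable under submodules, quotients, extensions, and tensor products over the ring of polynomials in their common variables. A simple one has infinite dimension and only scalar endomorphisms. A holonomic element is killed by a nonzero element of the algebra generated by any $n+1$ independent linear forms in $z,\partial_z$.
\item[(H2)] In a module without $\C[z]$-torsion, $u$ is holonomic if and only if, for each~$i$, it is killed by a nonzero element of $\C[z]\langle\partial_{z_i}\rangle$. Such power series are called D-finite. The power series solutions of a system of $n$ such equations form a finite-dimensional space. D-finite series are stable under products, Hadamard products, and extraction of coefficients with respect to some of the variables.
\item[(H3)] If $N$ is a holonomic $\A_{z,w}$-module and $H$ is a holonomic $\A_w$-module, then the $\A_z$-modules $N\otimes_{\A_w}H$ and $\operatorname{Ext}^1_{\A_w}(H,N)$ are holonomic. (In the tensor product, $\A_w$ acts on $N$ from the right.)
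\end{itemize}
Fact (H3) is a case of the stability of holonomicity under duality, tensor products and direct images~\cite[\S3.2]{HTT}. An array is called holonomic when its generating series is D-finite. For a single index, this means P-recursive.

If $R$ is a Noetherian domain, an element of an $R$-module is \emph{$R$-torsion} when a nonzero element of $R$ kills it. The torsion elements form a submodule, and finitely many of them have a common nonzero annihilator. The ring of linear differential operators in one derivation over a differential field is a left and right principal ideal domain, so its finitely generated torsion-free modules are free. See~\cite{MR} for these properties.

\subsection{Operators and their Kernels}
Let $x$ and $t$ be tuples of $d$ variables, and $y$ a tuple of $m$ variables. We write $\cO(\Omega)$ for the holomorphic functions on~$\Omega$. Spaces of formal series carry the topology of coefficientwise convergence.

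The \emph{source} $V$ is one of the Fr\'echet spaces
\[
\C[[x]],\qquad \cO(\Omega),\qquad C^\infty(\Omega'),\qquad \cS(\R^d),
\]
where $\Omega\subset\C^d$ is a convex domain and $\Omega'\subset\R^d$ is an open set or a compact box. Set $\kappa=1$ if $V=\cS(\R^d)$, $\kappa=0$ otherwise, and
\[E_t(x)=\exp\bigl(t\cdot x-\kappa(x\cdot x)/2\bigr),\qquad t\in\C^d.\]
The map $t\mapsto E_t$ is entire with values in~$V$. Its values span a dense subspace, since their closed span contains $\C[x]E_0$.

The \emph{target} $W$ is $\C[[y]]$, or the space of holomorphic functions on a domain of $\C^m$ containing~$0$, or $\cS'(\R^m)$. In each case $W$ has a continuous injection into $\C[[y]]$. In the first two cases it is the Taylor expansion. In the last one it is the Bargmann transform
\[u\mapsto\bigl\langle u(z),\exp(y\cdot z-(z\cdot z)/2)\bigr\rangle,\]
which turns $z_j$ into $\partial_{y_j}$ and $\partial_{z_j}$ into $\partial_{y_j}-y_j$. We may therefore identify $W$ with an $\A_y$-submodule of $\C[[y]]$, without changing its holonomic elements.

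Linear maps $T:V\to W$ can be composed with $\A_y$ on the left and with $\A_x$ on the right. They form a module over the Weyl algebra in $d+m$ variables, and $T$ is a \emph{holonomic operator} if it is a holonomic element of this module. For a continuous $T:\cS(\R^d)\to\cS'(\R^m)$, this says exactly that the Schwartz kernel of $T$ is a holonomic distribution. In general, the \emph{kernel} of a continuous $T$ is
\[K_T(t,y)=T(E_t)\in\cO(\C^d)[[y]]\subset\C[[t,y]].\]

\begin{lemma}\label{lem:kernel}
The elements of $\A_{t,y}K_T$ are the kernels of the operators in $\A_yT\A_x$. The operator $T$ is holonomic if and only if $K_T$ is D-finite.
\end{lemma}
\begin{proof}
The map $T\mapsto K_T$ is injective by density. It is $\A_y$-linear and satisfies $K_{Tx_i}=\partial_{t_i}K_T$ and $K_{T\partial_{x_i}}=(t_i-\kappa\partial_{t_i})K_T$. So the two modules are isomorphic, up to a linear automorphism of the Weyl algebra.
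\end{proof}

\subsection{Test Functions}
A \emph{test form} is a linear form on $\cO(\C)$ of one of the two types
\[
g\mapsto g^{(j)}(c),\qquad g\mapsto\int_0^c g(s)e^{as+bs^2}\,ds\qquad(a,b,c\in\C,\ j\in\N).
\]
Choose a basis $v_1,\dots,v_d$ of $\C^d$ and test forms $\nu_1,\dots,\nu_d$. Write $t=s_1v_1+\dots+s_dv_d$ and let $\nu_i$ act on the variable~$s_i$. The elements $f=\nu_1\dotsm\nu_d(E_t)$ of $V$ are the \emph{test functions}. By continuity,
\begin{equation}\label{eq:test}
Tf=\nu_1\dotsm\nu_d(K_T).
\end{equation}
Explicitly, $f=E_0\prod_i\psi_i(v_i\cdot x)$. Each $\psi_i(u)$ is either $u^je^{cu}$ or an entire solution of $2b\psi'+(u+a)\psi=e^{(u+a)c+bc^2}-1$. Hence test functions are holonomic.

\section{Main result}
\begin{theorem}\label{thm:main}
Let $T:V\to W$ be a continuous linear operator. The following are equivalent.
\begin{enumerate}
\item[(i)] $Tf$ is holonomic for every holonomic $f\in V$.
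\item[(ii)] $Tf$ is holonomic for every test function $f$.
\item[(iii)] There are a continuous holonomic operator $T_0:V\to W$, continuous linear forms $\phi_1,\dots,\phi_p$ on~$V$, and holonomic elements $h_1,\dots,h_p$ of $W$, such that
\[Tf=T_0f+\phi_1(f)h_1+\dots+\phi_p(f)h_p\qquad\text{for all }f\in V.\]
\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{sec:proof}. It does not use the corollaries that follow.

\section{Examples}
\subsection{Sums and Multilinear Operations}
\begin{corollary}\label{cor:sums}
Let $(a_{n,k_1,\dots,k_r})$ be a complex array, where $n,k_1,\dots,k_r$ are multi-indices, with finitely many nonzero entries for each~$n$. The array
\[\sum_{k_1,\dots,k_r}a_{n,k_1,\dots,k_r}\,u^{(1)}_{k_1}\dotsm u^{(r)}_{k_r}\]
is holonomic for all holonomic complex arrays $u^{(1)},\dots,u^{(r)}$ if and only if $a$ is holonomic.
\end{corollary}
\begin{proof}
For $r=1$, take $V=\C[[x]]$ and $W=\C[[y]]$. A continuous linear form on $V$ involves finitely many coefficients. The terms $\phi_i(\cdot)h_i$ in~(iii) thus have kernels in $\C[t]h_i$, which are D-finite. So (iii) says that $K_T=\sum a_{n,k}t^ky^n/k!$ is D-finite. The factor $k!$ is removed or restored by a Hadamard product.

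For $r>1$, sufficiency is the linear case applied to the product of the $u^{(i)}$. For necessity, fix a holonomic $u^{(r)}$. By induction, the array $\sum_{k_r}a_{n,k_1,\dots,k_r}u^{(r)}_{k_r}$ is holonomic in $(n,k_1,\dots,k_{r-1})$. As this holds for every $u^{(r)}$, the linear case applies.
\end{proof}

\subsection{Differential-Difference Relations}
Let $d=m=1$, and let $S_n$ be the shift. We identify a sequence with its generating series, so that $y\partial_y$ acts as $n$ and $\partial_y$ as $(n+1)S_n$. An element of $\A_y$ becomes a recurrence operator in $\C[n]\langle S_n\rangle$ after left multiplication by a power of~$S_n$. A recurrence operator of order $\rho$ falls in $\A_y$ after left multiplication by $(n+1)\dotsm(n+\rho)$.

\begin{corollary}\label{cor:XD}
Let $(\ell_n)_{n\in\N}$ be continuous linear forms on~$V$. The sequence $(\ell_n(f))$ is P-recursive for every holonomic $f\in V$ if and only if there are recurrence operators $A_0,\dots,A_r$, not all zero, and $C_0,\dots,C_r$, not all zero, such that
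\begin{equation}\label{eq:XD}
\sum_{j=0}^rA_j\bigl(\ell_n(x^jf)\bigr)=0,\qquad\sum_{j=0}^rC_j\bigl(\ell_n(f^{(j)})\bigr)=0\qquad(f\in V,\ n\in\N).
\end{equation}
\end{corollary}
\begin{proof}
Let $Tf=\sum\ell_n(f)y^n$. Then~\eqref{eq:XD} amounts to relations $\sum_jL_jT\xi^j=0$, for $\xi=x$ and for $\xi=\partial_x$, with $L_j\in\A_y$ not all zero.

Assume that $T$ preserves holonomicity. By (H1), the operator $T_0$ of the theorem satisfies such relations. The range of $\sum L_jT\xi^j$ is then spanned by finitely many D-finite series. Multiplying on the left by a common annihilator gives the relations for~$T$.

Conversely, assume the relations. Let $Q$ be the skew field of fractions of $\A_y$ and $N=Q\otimes_{\A_y}\A_yT\A_x$. If a finite-dimensional $Q$-subspace $Z\subset N$ is stable under~$x$, so is $Z+Z\partial_x$. By the first relation, every element of $N$ thus lies in such a subspace. By the second one, the $T\partial_x^j$ span a finite-dimensional space. Hence $\dim_QN<\infty$.

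A nonzero $P\in\A_x$ acts injectively on~$N$. Otherwise $N$ would contain a simple holonomic right $\A_x$-module. By (H1) and Jacobson's density theorem, a $\C$-basis of that module would be infinite and independent over~$Q$. Therefore $NP=N$, so that $LT=T'P$ for some $T'\in\A_yT\A_x$ and some nonzero $L\in\A_y$. If $Pf=0$, then $LTf=0$.
\end{proof}

For $V=\cS(\R)$ and $\ell_n=F_n$, the relations~\eqref{eq:XD} are \eqref{eq:Xr} and~\eqref{eq:Dr}, up to signs.

Next, take $V=C^\infty([\alpha,\beta])$ and $\ell_n(f)=\int_\alpha^\beta fF_n$, with $F_n$ smooth. If \eqref{eq:X} and~\eqref{eq:D} hold, as they do for the families of~\cite{BS}, then~\eqref{eq:XD} holds with $r=1$. Indeed, the boundary terms in the integration by parts are P-recursive by~\eqref{eq:X}, and one more recurrence operator removes them.

Larger values of $r$ are needed in general. The functions $\Phi_n={}_2F_1(n+1,n+1;1;x)$ satisfy no relation~\eqref{eq:X}, by~\cite[\S6.1]{BS}. Yet their generating series $((1-x)^2-2(1+x)y+y^2)^{-1/2}$ is algebraic, so the corresponding operator is holonomic when $[\alpha,\beta]\subset(-1,1)$. Here $r=2$ is enough in~\eqref{eq:Xr}:
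\[(n+2)(1-x)^2\Phi_{n+2}-(2n+3)(1+x)\Phi_{n+1}+(n+1)\Phi_n=0.\]

\subsection{Orthogonal Expansions}
The next statement applies to orthogonal polynomials in any normalization, in particular to the one that yields the generalized Fourier coefficients.

\begin{corollary}\label{cor:OP}
Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments, and let $p_n$ be a polynomial of degree~$n$ for each~$n$. The sequence $\int fp_n\,d\mu$ is P-recursive for every D-finite $f\in\cS(\R)$ if and only if $\mu$ is a holonomic distribution and $P=\sum p_n(x)y^n$ is D-finite.
\end{corollary}
\begin{proof}
The operator $Tf=\sum y^n\int fp_n\,d\mu$ is holonomic exactly when $P\mu\in\cS'(\R)[[y]]$ is. If $P$ and $\mu$ are holonomic, so is $P\mu$ by (H1). This gives sufficiency.

Conversely, decompose $T$ as in~(iii), with linearly independent~$h_i$. By Lemma~\ref{lem:kernel} and (H2), the coefficient of $y^n$ in $T_0$ is a holonomic distribution. So the $p_n\mu$ span a finite-dimensional space modulo holonomic distributions. Thus $p\mu$ is holonomic for some polynomial $p\ne0$, and hence so are $\mu$ and all the $p_n\mu$. The $\phi_i$ are linear combinations of coefficients of $T-T_0$, so they are holonomic too. It follows that $T$ is holonomic.

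Outside a finite set, $\mu$ has an analytic D-finite density~$w$. As the support is infinite, $w\not\equiv0$ on some interval. There, $Pw$ is killed by nonzero operators $L\in\C[x,y]\langle\partial_x\rangle$ and $L'\in\C[x,y]\langle\partial_y\rangle$. Clearly $L'P=0$. Let $w_1=w,w_2,\dots,w_l$ be a basis over $\C(x)$ of the span of the derivatives of~$w$. Leibniz's rule gives $L(Pw)=\sum(L_iP)w_i$ with $L_i\in\C(x)[y]\langle\partial_x\rangle$, and $L_1$ has the same leading coefficient as~$L$. Hence $L_1P=0$, and $P$ is D-finite.
\end{proof}

For instance, the Meixner--Pollaczek polynomials are hypergeometric, but their weight has infinitely many complex poles and is not D-finite. So, whatever the normalization, some D-finite Schwartz function has coefficients in that basis that are not P-recursive.

\section{Proof of the main result}\label{sec:proof}
The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) is the classical closure property. Indeed, if $T_0$ and $f$ are holonomic, then $(\A_yT_0\A_x)\otimes_{\A_x}\A_xf$ is a holonomic $\A_y$-module by (H3). Evaluation maps it to $W$, and the image contains $T_0f$.

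From now on we assume (ii) and write $K=K_T$. We first turn the hypothesis into equations for $K$ with polynomial coefficients. These equations then yield operators $L_j$, free of~$t$, such that $L_jK$ is D-finite. Finally, we split off the part of finite rank.

\subsection{From Tests to Equations}
The difficulty in this step is that the equation satisfied by the image of a test function may depend transcendentally on its parameters. The following lemma restores an algebraic dependence.

\begin{lemma}\label{lem:one}
Let $R$ be a Noetherian subalgebra of $\A_z$, and let $G\in\cO(\C)[[z]]$, the coefficients being entire functions of~$s$. If $\nu G$ is $R$-torsion for every test form~$\nu$, then $G$ is both $R[\partial_s]$-torsion and $R[s]$-torsion.
\end{lemma}
\begin{proof}
Let $\M$ be the field of meromorphic functions of $s\in\C$, and $\D=\M\langle\partial_s\rangle$. The actions of $\D$ and $R$ on $\M[[z]]$ commute. Write $R$ as an increasing union of finite-dimensional spaces $R_N$, $N\in\N$. Let $M_N$ be the $\D$-module generated by $R_NG$, and $M=\bigcup M_N$. Fix $b\in\C$ and put $\xi=\partial_s+2bs$. We show that $G$ is $R[\xi]$-torsion.

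\smallskip
\emph{Step 1. For each $a\in\C$, some nonzero $L\in R$ satisfies $LG\in(\xi+a)M$.}
Let $w=e^{as+bs^2}$ and $q(s)=\int_0^sGw$. Every value $q(c)$ is $R$-torsion. Since $\C$ is uncountable, there is an $N$ such that, for uncountably many~$c$, a nonzero element of $R_N$ kills $q(c)$. Let $L_1,\dots,L_l$ be a basis of~$R_N$. The $l\times l$ minors of the matrix of coefficients of $L_1q,\dots,L_lq$ are entire functions with uncountably many zeros. They vanish identically, so the $L_iq$ are linearly dependent over~$\M$.

The classes of the $L_iq$ in $\M[[z]]/M$ are killed by $\partial_s$, because $\partial_sL_iq=wL_iG$. Take a shortest linear relation between these classes, with one coefficient equal to~$1$. Differentiating it shows that all its coefficients are constant. Thus $Lq=wg$ for some nonzero $L\in R$ and some $g\in M$. Differentiating this identity gives $LG=(\xi+a)g$.

\smallskip
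\emph{Step 2. For some nonzero $\Lambda\in R[\xi]$, the series $\Lambda G$ is $\D$-torsion.}
Bars denote classes modulo the $\D$-torsion submodule of~$M$. By Step~1 and uncountability, there is an $N$ such that, for infinitely many~$a$, some nonzero $L\in R_N$ satisfies $\overline{LG}\in(\xi+a)\overline M_N$. The module $\overline M_N$ is finitely generated and torsion-free, so we identify it with~$\D^\rho$. Its elements have unique expansions $\sum\xi^jc_j$ with $c_j\in\M^\rho$. Consider the $\C$-linear bijection
\[\sigma:\D^\rho\to\M^\rho[X],\qquad\sum_j\xi^jc_j\mapsto\sum_jX^jc_j.\]
It satisfies $\sigma(\xi g)=X\sigma(g)$. In particular, $\sigma(g)$ vanishes at $X=-a$ when $g\in(\xi+a)\D^\rho$.

Let $L_1,\dots,L_l$ be a basis of this $R_N$. The polynomials $\sigma(\overline{L_iG})$ have their coefficients in a finite-dimensional $\C$-subspace of $\M^\rho$. Their values at $X=-a$ are linearly dependent over $\C$ for infinitely many~$a$. Taking minors, we find $\lambda_i\in\C[X]$, not all zero, with $\sum\lambda_i(X)\sigma(\overline{L_iG})=0$. Then $\Lambda=\sum\lambda_i(\xi)L_i$ is as required.

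\smallskip
\emph{Step 3. The series $G$ is $R[\xi]$-torsion.}
All the coefficients of $\Lambda G$ solve the same nonzero linear differential equation in~$s$, so they span a finite-dimensional space. Therefore the values $(\Lambda G)(c)$, $c\in\C$, also span a finite-dimensional space. Each value lies in $\sum_jR\,(\partial_s^jG)(c)$, and is $R$-torsion by hypothesis. Some nonzero $L\in R$ kills them all. Then $L\Lambda G=0$, and $L\Lambda\neq0$ since $R[\xi]$ is a domain.

\smallskip
\emph{Step 4. Conclusion.}
The choice $b=0$ proves that $G$ is $R[\partial_s]$-torsion. The other choices show that $G$ is $R[s+\epsilon\partial_s]$-torsion for every $\epsilon\ne0$. Hence there is an $N$ such that, for infinitely many~$\epsilon$, the series $L_i(s+\epsilon\partial_s)^jG$ are linearly dependent over~$\C$, where $j\le N$ and $L_i$ runs over a basis of~$R_N$. These series are polynomials in $\epsilon$ with coefficients in a finite-dimensional space. So they remain dependent at $\epsilon=0$, which says that $G$ is $R[s]$-torsion.
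\end{proof}

The conclusion of the lemma has the same form as its hypothesis, with a larger ring. It can therefore be iterated.

\begin{proposition}\label{prop:elim}
Let $R=\C[y]\langle\partial_{y_j}\rangle$ for some~$j$. Let $s_1,\dots,s_d$ be linear coordinates on $\C^d$, and choose $\xi_i\in\{s_i,\partial_{s_i}\}$ for each~$i$. Then $K$ is $R[\xi_1,\dots,\xi_d]$-torsion.
\end{proposition}
\begin{proof}
We show by induction on $i$ that $\nu_{i+1}\dotsm\nu_d(K)$ is $R[\xi_1,\dots,\xi_i]$-torsion for all test forms $\nu_{i+1},\dots,\nu_d$. For $i=0$, this follows from (ii), \eqref{eq:test} and (H2). To pass from $i$ to $i+1$, expand $G=\nu_{i+2}\dotsm\nu_d(K)$ as a series in $z=(s_1,\dots,s_i,y)$, whose coefficients are entire in $s=s_{i+1}$. Then apply Lemma~\ref{lem:one} with the Noetherian ring $R[\xi_1,\dots,\xi_i]$.
\end{proof}

\subsection{Removing the Variables \texorpdfstring{$t$}{t}}
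Set $k=\C(y)$, $\F=k(t)$ and $\D_t=\F\langle\partial_{t_1},\dots,\partial_{t_d}\rangle$. For a nonzero $v\in\C^d$, let $\partial_v$ be the derivative in the direction~$v$. Let $k_v\subset\F$ be the field generated over $k$ by the linear forms in $t$ that vanish at~$v$. The ring $k_v[\partial_v]$ is commutative.

\begin{lemma}\label{lem:finite}
Let $\cB$ be a $\D_t$-module with no nonzero submodule of finite dimension over~$\F$. Let $U\subset\cB$ be a $k$-subspace such that $\dim_\F\F U<\infty$. Assume that for each $v\ne0$ there is an $r$ such that any $r+1$ elements of $k_vU$ are linearly dependent over $k_v[\partial_v]$. Then $\dim_kU<\infty$.
\end{lemma}
\begin{proof}
We may assume that $\cB$ is generated by~$U$, so that it is Noetherian.

\smallskip
\emph{Step 1. For $v$ outside finitely many hyperplanes, $\cB$ is torsion-free over $\F\langle\partial_v\rangle$.}
Let $\cB_v$ be the set of $\F\langle\partial_v\rangle$-torsion elements. It is the union of the finite-dimensional $\F$-subspaces stable under~$\partial_v$. If $Z$ is such a subspace, so is $Z+\partial_{t_i}Z$. Hence $\cB_v$ is a $\D_t$-submodule. If $v_1,\dots,v_d$ is a basis of~$\C^d$, an element of $\bigcap\cB_{v_i}$ generates a submodule of finite dimension. So $\bigcap\cB_{v_i}=0$.

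Being Noetherian, $\cB$ contains a finite direct sum $\bigoplus\cB^{(l)}$ that meets every nonzero submodule, and whose summands are uniform~\cite[\S2.2]{MR}. Uniform means that any two nonzero submodules have nonzero intersection. For each~$l$, the set of $v$ with $\cB_v\cap\cB^{(l)}\ne0$ therefore contains no basis, and lies in a hyperplane. For $v$ outside these hyperplanes, $\cB_v$ meets the direct sum trivially, and so $\cB_v=0$.

\smallskip
\emph{Step 2. For such a $v$, the space $k_vU$ has finite dimension over~$k_v$.}
The $\F\langle\partial_v\rangle$-module generated by $U$ is finitely generated and torsion-free, hence free, say of rank~$\rho$. Write its nonzero elements as $\sum_{i\le e}c_i\partial_v^i$, with $c_i\in\F^\rho$ and $c_e\ne0$. Call $e$ the order and $c_e$ the leading coefficient. The action of $\partial_v$ increases the order by one and preserves the leading coefficient.

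Consider elements of $k_vU$ of the same order, whose leading coefficients are independent over~$k_v$. The term of highest order in a relation shows that they are independent over $k_v[\partial_v]$. So there are at most $r$ of them. Orders are bounded on the finite-dimensional space $\F U$, say by~$e_0$. Thus $\dim_{k_v}k_vU\le r(e_0+1)$.

\smallskip
\emph{Step 3. Conclusion.}
Choose a basis $v_1,\dots,v_d$ of vectors as in Step~1, and let $s_1,\dots,s_d$ be the corresponding coordinates. Then $k_{v_i}$ is generated over $k$ by the $s_l$ with $l\ne i$. Taking coordinates in an $\F$-basis of $\F U$, it is enough to bound the dimension of a $k$-subspace $U'\subset k(s)$ for which each $k_{v_i}U'$ is finite-dimensional over~$k_{v_i}$.

For each~$i$, there is a nonzero $\delta_i\in k[s]$ such that $\delta_iU'$ consists of elements of $k_{v_i}[s_i]$ of bounded degree. The elements of $\delta_1\dotsm\delta_dU'$ then have no denominator involving any $s_i$, and have bounded degree in each~$s_i$. They lie in a finite-dimensional subspace of $k[s]$.
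\end{proof}

\begin{proposition}\label{prop:free}
For each $j$, there is a nonzero $L_j\in\C[y]\langle\partial_{y_j}\rangle$ such that $L_jK$ is D-finite in $(t,y)$.
\end{proposition}
\begin{proof}
Let $\cL=\F\otimes_{\C[t,y]}\C[[t,y]]$. Let $\cL_0$ be the set of its elements that are $\F\langle\partial_{t_i}\rangle$-torsion for every~$i$. It is the union of the finite-dimensional $\F$-subspaces stable under all the~$\partial_{t_i}$. If $Z$ is such a subspace, so is $Z+\partial_{y_j}Z$. Hence both $\D_t$ and $\partial_{y_j}$ act on $\cB=\cL/\cL_0$.

The module $\cB$ has no nonzero $\D_t$-submodule of finite dimension. Indeed, suppose that the class of $g$ lies in one. For each~$i$, a nonzero element of $\F\langle\partial_{t_i}\rangle$ sends $g$ into $\cL_0$, and a second one kills the result. So $g\in\cL_0$.

Let $U\subset\cB$ be the $k$-span of the classes of $\partial_{y_j}^lK$, $l\in\N$. Let $\Gamma$ be either $\F$ or one of the rings $k_v[\partial_v]$. This is a commutative domain, stable under differentiation with respect to~$y_j$. Apply Proposition~\ref{prop:elim} with $\xi=(t_1,\dots,t_d)$ in the first case. In the second case, apply it with $\xi=(\partial_{s_1},s_2,\dots,s_d)$, in coordinates for which $\partial_{s_1}=\partial_v$. Either way we obtain a relation
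\[\gamma_r\partial_{y_j}^rK+\dots+\gamma_0K=0,\qquad\gamma_l\in\Gamma,\quad\gamma_r\ne0.\]
By induction on $l\ge r$, the element $\gamma_r^{\,l-r+1}\partial_{y_j}^lK$ lies in the $\Gamma$-module generated by $K,\dots,\partial_{y_j}^{r-1}K$. So any $r+1$ elements of $\Gamma U$ are linearly dependent over~$\Gamma$.

The hypotheses of Lemma~\ref{lem:finite} are satisfied, and $\dim_kU<\infty$. Thus $L_jK\in\cL_0$ for some nonzero $L_j\in\C[y]\langle\partial_{y_j}\rangle$. In other words, $L_jK$ satisfies an equation in each~$\partial_{t_i}$. The case $\Gamma=\F$, used for all the variables $y_1,\dots,y_m$, shows that the derivatives of $K$ with respect to $y$ span a finite-dimensional $\F$-space. This space contains the $y$-derivatives of $L_jK$. So $L_jK$ also satisfies an equation in each~$\partial_{y_i}$.
\end{proof}

\subsection{Splitting off the Finite Rank}
Consider the left ideal
\[I=\{L\in\A_y: LK\text{ is D-finite in }(t,y)\}.\]
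It contains $L_1,\dots,L_m$. A series is D-finite as soon as its product by a nonzero polynomial is, so $\A_y/I$ has no $\C[y]$-torsion. By (H2), $\A_y/I$ is holonomic. Since $I$ is finitely generated, the $\A_{t,y}$-module $N$ generated by $IK$ is holonomic as well. By (H3), so is the $\A_t$-module
\[\operatorname{Ext}^1_{\A_y}(\A_y/I,N)=\operatorname{Hom}_{\A_y}(I,N)\big/\{L\mapsto Lg: g\in N\}.\]
For each~$i$, the class of the map $L\mapsto LK$ is therefore killed by a nonzero $P_i\in\C[t]\langle\partial_{t_i}\rangle$. This means that there is a $G_i\in N$ with
\begin{equation}\label{eq:cocycle}
L(P_iK-G_i)=0\qquad\text{for all }L\in I.
\end{equation}

Let $H$ be the space of elements of $W$ killed by~$I$. By (H2), it has a finite basis $h_1,\dots,h_p$ made of holonomic elements. By Lemma~\ref{lem:kernel}, $P_iK-G_i$ is the kernel of an operator from $V$ to~$W$. Its value at any $t\in\C^d$ thus lies in~$W$, and hence in $H$ by~\eqref{eq:cocycle}.

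Choose linear forms $\lambda_1,\dots,\lambda_p$ on $\C[[y]]$ that are dual to the $h_l$ and involve only finitely many coefficients. Put
\[\pi=\sum_{l=1}^p\lambda_l(\cdot)h_l,\qquad\phi_l=\lambda_l\circ T,\qquad T_0=T-\pi T.\]
The operator $T_0:V\to W$ is continuous, with kernel $K_0=(1-\pi)K$. As $L_j$ kills~$H$, and $1-\pi$ kills $H$ and commutes with~$P_i$, we have
\[L_jK_0=L_jK,\qquad P_iK_0=(1-\pi)P_iK=G_i-\sum_{l=1}^p\lambda_l(G_i)h_l.\]
The first series is D-finite by Proposition~\ref{prop:free}. The second one is D-finite by (H2), because $G_i$ is. Composing $L_j$ and $P_i$ with annihilators of these series gives a nonzero equation for $K_0$ in each of the derivations $\partial_{y_j}$ and $\partial_{t_i}$. Hence $K_0$ is D-finite, and $T_0$ is holonomic by Lemma~\ref{lem:kernel}. This proves (iii) and the theorem.\qed

\section{Existence of Further Preservers}
We close by showing that three natural strengthenings of the theorem are false.

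\subsection{The term of finite rank}
The operator $f\mapsto\bigl(\sum_{k\in\mathbb Z}f(k)\bigr)\cdot1$ from $\cS(\R)$ to $\C[[y]]$ preserves holonomicity. It is not holonomic, since a holonomic distribution on $\R$ is analytic outside a finite set. So the $\phi_i$ cannot be omitted from~(iii), although they can for $V=\C[[x]]$.

\subsection{Exponential polynomials as tests}
Let $Tf=f(\log(1+y))$ on $\C[[x]]$. It sends every $x^je^{cx}$ to a D-finite series. Its kernel $(1+y)^t$ is not D-finite, because $\log(1+y)$ is transcendental. So the test forms of the first type are not enough. The failure is detected by the test function $\int_0^1e^{sx}\,ds$, whose image $y/\log(1+y)$ has infinitely many linearly independent branches.

\subsection{Countable fields}
The proof of Lemma~\ref{lem:one} uses that $\C$ is uncountable. This cannot be avoided.

\begin{proposition}
There is a unipotent triangular matrix with rational entries that is not holonomic, and that sends every P-recursive sequence of rational numbers to a P-recursive sequence.
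\end{proposition}
\begin{proof}
There are countably many such sequences, say $u^{(1)},u^{(2)},\dots$. For each $n\ge1$, choose a nonzero rational vector $(\epsilon_{n,0},\dots,\epsilon_{n,n-1})$ with $\sum_k\epsilon_{n,k}u^{(i)}_k=0$ for all $i<n$. For any $\eta_n\in\{0,1\}$, the map
\[u_0\mapsto u_0,\qquad u_n\mapsto u_n+\eta_n\sum_{k<n}\epsilon_{n,k}u_k\quad(n\ge1)\]
changes only finitely many terms of each $u^{(i)}$. These maps form an uncountable set, whereas only countably many arrays of rational numbers are holonomic.
\end{proof}
By Corollary~\ref{cor:sums}, such a matrix fails on some P-recursive sequence of complex numbers.

\end{document}
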